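\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pv}{\mathrm{p.v.}\!}

\title{Complete and uniform asymptotics for the\\ time-dependent generalized sine kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the large-$x$ expansion, to all orders, of the Fredholm determinant of the time-dependent generalized sine kernel on a finite interval. The shift function is an arbitrary smooth complex function, and the phase may have any finite number of saddle-points of finite order. The result is uniform in their positions, including when they collide with each other or with the endpoints. The expansion is a Coulomb gas sum, and we compute the leading amplitude of every harmonic. The method rests on an exact transformation of the determinant.
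\end{abstract}

\section{Introduction}

The dynamical two-point functions of models equivalent to free fermions are Fredholm determinants, or minors, of integrable operators \cite{KS,IIKS}. Their long-time, large-distance behavior is usually extracted from a Riemann--Hilbert problem by the Deift--Zhou method \cite{DZ}, as in \cite{CZ}. With a view to interacting models, Kozlowski \cite{K} studied the operator on $L^2([-q,q])$ with kernel
\begin{equation}\label{V}
\begin{gathered}
V(\la,\mu)=\frac{2\sin\pi\nu(\la)\,\sin\pi\nu(\mu)}{i\pi(\la-\mu)}\big\{E(\la)e(\mu)-E(\mu)e(\la)\big\},\qquad e=\ee^{-(ixu+g)/2},\\
E(\la)=\frac{i\,e(\la)}{2\pi}\Big\{\pv\int_{\mathscr C_E}\frac{e^{-2}(t)}{t-\la}\dd t+\pi e^{-2}(\la)\cot\pi\nu(\la)\Big\},
\end{gathered}
\end{equation}
where $\mathscr C_E$ is the real line, deformed near infinity. He computed the leading term of $\det[I+V]$ as $x\to+\infty$ and its first oscillating corrections. He also constructed a series, the Natte series, which shows what frequencies can occur. In that work the data are holomorphic, $\sin\pi\nu$ has no zero on $[-q,q]$, $|\Re\nu(\pm q)|<1/2$, and $u$ has a single non-degenerate saddle-point, distinct from $\pm q$. Finding explicit coefficients for the full expansion was posed there as a problem.

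Several other works bear on these restrictions. For the static kernel, Kitanine, Kozlowski, Maillet, Slavnov and Terras \cite{GSK} conjectured that all harmonics arise from integer shifts of $\nu$. For Toeplitz determinants, the leading asymptotics with unrestricted jump parameters are due to Deift, Its and Krasovsky \cite{DIK}. In the dynamical case, harmonics with any number of particles or holes at the saddle-point were predicted for the Bose gas in \cite{FF}, by a non-rigorous form factor summation. When the saddle-point meets an endpoint, Painlev\'e IV functions appear \cite{PKL}. Meng, Xu and Zhao established this transition for the impenetrable Bose gas \cite{MXZ1} and for a related kernel \cite{MXZ2}, in both cases with constant coupling and quadratic phase. Finite-temperature analogues of \eqref{V}, which have no endpoints, are studied in \cite{GKM,Gam,EA}.

In this article we remove all the restrictions listed above. We prove a complete expansion of $\det[I+V]$, with the leading amplitude of each harmonic, for arbitrary smooth $\nu$ and $g$ and uniformly in the positions of the saddle-points.

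We do not use a Riemann--Hilbert problem. Instead, an exact identity moves $\nu$ into tiny neighborhoods of $\pm q$. It extends, to intervals and to non-zero winding, the evaluation of the effective form factor determinants of Gamayun, Iorgov and Zhuravlev \cite{GIZ,Gam}. The transformed determinant is then expanded in minors graded by charge, in the spirit of Gavrylenko and Lisovyy \cite{GL}. The only asymptotic result that we import is one special case of the leading term in \cite{K}, stated in \eqref{Koz}. It is used to evaluate constants.

Section \ref{S2} contains the assumptions and results. Section \ref{S3} establishes the exact transformation and section \ref{S4} two estimates. The local determinants are analyzed in section \ref{S5}, and the proof is completed in section \ref{S6}. Two technical proofs are deferred to the appendices.

\section{The main results and assumptions}\label{S2}

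We write $w=e^{-2}$, $\log w=ixu+g$ and $s=\sin(\pi\nu)/\pi$.

\subsection{The main assumptions}

Fix $L\ge q+2$ and $k\ge0$, and let $\mathscr C_E$ contain $[-L,L]$.
\begin{itemize}
\item[(H1)] The functions $\nu$ and $g$ are smooth and complex valued on $[-L,L]$.
\item[(H2)] On $[-L,L]$ the function $u$ is real and $u'(\la)=h(\la)\prod_{m=1}^k(\la-\la_m)$, where $h$ is smooth, real and nowhere zero. The $\la_m$ are real or come in conjugate pairs, and $|\la_m|\le L-2$.
\item[(H3)] Infinity does not contribute: for a fixed $\chi_\infty\in C_c^\infty(-L,L)$ equal to $1$ on $[1-L,L-1]$,
\[
\omega(\la):=\int_{\mathscr C_E}\frac{(1-\chi_\infty(t))\,w(t)}{t-\la}\dd t
\]
is holomorphic and $O(x^{-\infty})$ on a fixed complex neighborhood of $[-q,q]$.
\end{itemize}
The setting of \cite{K} is a special case with $k=1$. There, (H3) follows by integration by parts and from the decay of $w$ along $\mathscr C_E$. All estimates below are uniform in the $\la_m$, and in $\nu,g,h,1/h$ ranging over bounded subsets of $C^\infty$, provided that (H3) holds uniformly.

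To cover all positions of the $\la_m$, we group them into clusters. Put $\Omega(z,\eps)=x\eps\prod_m(\eps+|z-\la_m|)$.

\begin{defin}
Let $0<\eta<1\le\Lambda$. An $(\eta,\Lambda)$-clustering consists of distinct centers $z_j\in\{\pm q,\Re\la_1,\dots,\Re\la_k\}$, among them $z_\pm=\pm q$, and of radii $\eps_j>0$ such that:
\begin{itemize}
\item[(i)] $\eps_j\le\eta$, and $\eps_j\le\eta|z_i-z_j|$ for $i\ne j$;
\item[(ii)] each $\Re\la_m$ is within $\eps_j$ of some $z_j$, and no distance $|\la_m-z_j|$ lies in $(\eps_j,\eps_j/\eta)$;
\item[(iii)] $\Omega(z_j,\eps_j)\asymp\Lambda$, with fixed implied constants.
\end{itemize}
\end{defin}

Let $\Pi_j(\la)=\prod_{|\la_m-z_j|\le\eps_j}(\la-\la_m)$ and $h_j=u'/\Pi_j$. The local phase at $z_j$ is the real polynomial
\[
\vp_j(\zeta)=x\,h_j(z_j)\int_{z_j}^{z_j+\eps_j\zeta}\Pi_j(\la)\dd\la .
\]
Its critical points lie in the closed unit disk, and its leading coefficient has modulus $\asymp\Lambda$.

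The basic example is that of a \emph{fixed} phase $u$, with the non-real $\la_m$ absorbed into $h$. The centers are then $\pm q$ and the real saddle-points. If $u-u(z_j)$ vanishes to order $k_j$ at $z_j$, one takes
\begin{equation}\label{fixed}
\Lambda=1,\qquad \eps_j=x^{-1/k_j},\qquad \vp_j(\zeta)=u^{(k_j)}(z_j)\,\zeta^{k_j}/k_j!\,.
\end{equation}

\subsection{The main result}

Oscillatory integrals are understood as limits with a smooth cut-off, and $\N=\{0,1,\dots\}$. In \eqref{taudef} we attach a function $\tau(Q;\vp)$ to each non-constant real polynomial $\vp$ with $\vp(0)=0$. It continues a Hankel determinant to complex size.

\begin{prop}\label{Ptau}
The function $\tau(Q;\vp)$ is entire in $Q$, and $\tau(Q;\vp(a\,\cdot))=a^{-Q^2}\tau(Q;\vp)$ for $a>0$. For $n\in\N$ and real $\la\neq0$,
\begin{equation}\label{tauval}
\tau(n;\vp)=\det\Big[\int_0^\infty t^{a+b}\ee^{i\vp(t)}\dd t\Big]_{a,b=0}^{n-1},\qquad
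\tau(Q;\la\zeta)=\frac{G^2(1+Q)}{(-i\la)^{Q^2}} .
\end{equation}
Here $G$ is the Barnes function, and powers take their principal values.
\end{prop}

The harmonics are labelled by the set $\mathscr Q$ of charges $Q=(Q_j)$ such that
\[
Q_\pm\in\pm\nu(\pm q)+\Z,\qquad Q_j\in\N\ \text{ if }|z_j|>q,\qquad Q_j\in-\N\ \text{ if }|z_j|<q,\qquad \sum_jQ_j=\nu(q)-\nu(-q).
\]
With $Z_n(\vp)=\det[\int_\R t^{a+b}\ee^{i\vp(t)}\dd t]_{a,b=0}^{n-1}$, the local amplitudes are
\[
\tau_\pm(Q)=\tau\big(Q;\vp_\pm(\pm\,\cdot)\big),\qquad
\tau_j(n)=Z_n(\vp_j)\ \text{ if }|z_j|>q,\qquad
\tau_j(-n)=s(z_j)^{2n}Z_n(-\vp_j)\ \text{ if }|z_j|<q .
\]
Finally, let $Y(\la)=-\int_{-q}^q\nu'(\mu)\log|\la-\mu|\dd\mu$ and
\begin{equation}\label{W}
\mathcal W_Q=(2\pi)^{\nu(-q)-\nu(q)}\exp\Big\{-\int_{-q}^q\nu'\,(\log w+Y)+\sum_jQ_j\,(\log w+2Y)(z_j)\Big\}\prod_{i<j}|z_i-z_j|^{2Q_iQ_j}.
\end{equation}

\begin{theorem}\label{T}
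Assume (H1)--(H3). There is $\kappa>0$ such that, for every $\delta>0$ and uniformly over the $(\eta,\Lambda)$-clusterings with $\eta\le x^{-\delta}$ and $\Lambda\le\eta^{-\kappa}$,
\begin{equation}\label{main}
\det[I+V]\simeq\sum_{Q\in\mathscr Q}\mathcal W_Q\prod_j\eps_j^{Q_j^2}\,\Big\{\prod_j\tau_j(Q_j)+\sum_{n\ge1}\mathcal A_{Q,n}\Big\}.
\end{equation}
This means that, for every $M$ and all large enough $N$, the terms with $|Q|\le N$ and $n\le N$ give $\det[I+V]$ up to $\exp\{ix\int_{-q}^qu'\nu\}\,O(x^{-M})$.

Each $\mathcal A_{Q,n}$ is a homogeneous polynomial of degree $n$ in the $\eps_j$ and $\eps_\pm\log\eps_\pm$. Its coefficients depend only on $Q,\nu,g,\Lambda$ and the $z_j,h_j,\vp_j$. With $C$ independent of $Q$ and $n$,
\begin{equation}\label{Abound}
\mathcal A_{Q,n}=O\big(\Lambda^{C(1+|Q|+n)}(\eta\log x)^n\big).
\end{equation}
If $\delta$ is small enough, such a clustering exists for all large $x$ and all positions of the $\la_m$.
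\end{theorem}

For a fixed phase, \eqref{fixed} shows that the harmonic $Q$ carries the power $x^{-\sum_jQ_j^2/k_j}$. Its corrections form a series in the $x^{-1/k_j}$ and $x^{-1/k_\pm}\log x$ with constant coefficients. For one simple saddle-point, every amplitude is a product of Barnes functions.

\begin{cor}\label{Cor}
Let $u$ be fixed, with a single non-degenerate saddle-point $z_0=\la_0\ne\pm q$. Let $\varsigma=1$ if $|\la_0|>q$ and $\varsigma=-1$ otherwise, and write $Q_0=\varsigma n$. Then, for all smooth $\nu$ and $g$,
\begin{multline}\label{onesaddle}
\det[I+V]\simeq\sum_{Q\in\mathscr Q}\mathcal W_Q\,
\frac{G^2(1+Q_+)\,G^2(1+Q_-)}{[-ixu'(q)]^{Q_+^2}\,[ixu'(-q)]^{Q_-^2}}\\
\times\frac{(2\pi)^{n/2}\,G(1+n)\,s(\la_0)^{(1-\varsigma)n}}{[-i\varsigma xu''(\la_0)]^{n^2/2}}
\Big\{1+\sum_{p\ge1}\frac{P_{Q,p}(\log x)}{x^p}\Big\},
\end{multline}
with polynomials $P_{Q,p}$ of degree at most $p$. If an amplitude vanishes, its corrections are to be written additively, as in \eqref{main}.
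\end{cor}

\subsection{Notations}

We fix an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. We put
\[
\chi_r=\chi(\cdot/r),\qquad U_r(\zeta)=\int_{-r}^0\chi_r'(\mu)\log|\zeta-\mu|\dd\mu,\qquad \hat\eta=\eta\log x .
\]
The function $U_r$ is smooth, equals $\log(r+|\zeta|)+O(1)$, and its $n$th derivative is $O((r+|\zeta|)^{-n})$.

Exponents denoted by $C$ depend only on the bounds on the data. Implied constants may also depend on $\delta$, on orders of derivatives and on index sets. The trace norm is $\|\cdot\|_1$; for a kernel on a bounded interval it is controlled by the $C^2$ norm. Transposes refer to the bilinear pairing.

\subsection{Several remarks}

\begin{itemize}
\item The terms computed in \cite[Theorem 2.1]{K} are five terms of \eqref{onesaddle}: three with $n=0$ and two with $n=1$.
\item Outside the range of \cite{K}, the saddle-point can enter at leading order. For example, if $\la_0>q$ and $\nu(\pm q)=\pm1$, the largest terms have $n=1$ and order $x^{-3/2}$. Those with $n=0$ are $O(x^{-2})$.
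\item Let a single saddle-point $\la_0$ approach $q$, and fix a small $\delta$. For $|\la_0-q|\ge x^{\delta-1/2}$, take $\Lambda=1$, $\eps_0=x^{-1/2}$ and $\eps_\pm=|xu'(\pm q)|^{-1}$. The amplitudes are then those of \eqref{onesaddle}. For $|\la_0-q|\le x^{\delta-1/2}$, take two clusters, with $\Lambda=x^{2\delta}$, $\eps_+=x^{\delta-1/2}$ and $\eps_-=\Lambda/x$. The factors attached to $q$ and $\la_0$ then merge into
\[
x^{-Q_+^2/2}\ \tau\Big(Q_+;\,h(q)\big[\tfrac12\zeta^2-\sqrt x\,(\la_0-q)\zeta\big]\Big).
\]
Together these two cases cover the whole crossing of the light cone.
\end{itemize}

\section{An exact transformation of the determinant}\label{S3}

\subsection{A quadratic form and its minors}

Let $J$ be a compact interval and $\mathcal Cf(z)=\int_Jf(\mu)(z-\mu)^{-1}\dd\mu$. Let $H$ be the corresponding principal value operator on $L^2(J)$. We consider functions $F=\mathcal Cf+P$ with $f\in L^2(J)$ and $P$ a polynomial. Their boundary values on $\R$ are written $F_\pm=F_0\mp i\pi f$. For $\ell\in\Z$, let $\mathcal H_\ell$ be the space of those $F$ that are $O(z^{\ell-1})$ at infinity.

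Let $\beta,\rho$ be smooth on $J$, with $\rho$ nowhere zero, and let $w$ be a weight on $\R\setminus J$. Set
\[
v=\frac{\sin^2\pi\beta}{\pi^2\rho}\ \text{ on }J,\qquad v=w\ \text{ off }J,\qquad \tilde v=\frac{\sin\pi\beta\cos\pi\beta}{\pi\rho},
\]
and assume that $v\in C_c^\infty(\R)$. With $T_\beta F=(\ee^{i\pi\beta}F_--\ee^{-i\pi\beta}F_+)/2i\pi$, define
\begin{equation}\label{B}
\mathcal B(F)=\int_J\frac{(T_\beta F)^2}{\rho}+\int_{\R\setminus J}wF^2
=\int_J\frac{f^2}\rho+\int_\R v\,(F_0^2-\pi^2f^2)+2\int_J\tilde vfF_0 .
\end{equation}
Put
\[
\mathcal E_a(\la)=\tilde v(\la)\la^a+\pv\int_\R\frac{v(t)\,t^a}{t-\la}\dd t,\qquad
\mathsf L(\la,\mu)=\frac{\mathcal E_0(\la)-\mathcal E_0(\mu)}{\la-\mu}.
\]
By the Poincar\'e--Bertrand formula, the matrix of $\mathcal B$ in the coordinates $(f,P)$ has blocks $\rho^{-1}+\mathsf L$, $\mathcal E_a$ and $\int vt^{a+a'}$. For finite sets $A,B,A',B'\subset\N$ with $|A|-|B|=|A'|-|B'|=:\ell$, we define the bordered Fredholm determinant
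\begin{equation}\label{minor}
D(A,B|A',B')=\det\begin{pmatrix}I+\rho\mathsf L&\rho\,\mathcal E_{a'}&\rho\la^b\\ \mathcal E_a&\int vt^{a+a'}&0\\ -\mu^{b'}&0&0\end{pmatrix}_{a\in A,\ b\in B,\ a'\in A',\ b'\in B'} .
\end{equation}
We call it a minor of charge $\ell$. We write $\sharp=|A|+|B|+|A'|+|B'|$ and $\|A\|=\sum_{a\in A}(a+\frac12)$.

The minor $D_\ell=D_\ell(\beta,\rho,w)$ is the one with $A=A'=\{0,\dots,\ell-1\}$ and $B=B'=\emptyset$ if $\ell\ge0$. For $\ell<0$ it is the one with $A=A'=\emptyset$ and $B=B'=\{0,\dots,|\ell|-1\}$. It depends only on $\rho$ and on the restriction of $\mathcal B$ to $\mathcal H_\ell$. The following properties are read off from \eqref{minor}.
\begin{itemize}
\item[(a)] Replacing $(\rho,w)$ by $(\rho/y,yw)$, with $y$ constant, multiplies a minor by $y^\ell$.
\item[(b)] A minor equals $\eps^{\|A\|+\|B\|+\|A'\|+\|B'\|}$ times the minor of the same data in the variable $\la/\eps$. Translations preserve $D_\ell$. The reflection $\la\to-\la$, $\beta\to-\beta$ preserves $D_\ell$, and preserves all minors up to sign.
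\item[(c)] Minors are continuous in $(\rho,v,\tilde v)$. So $\rho$ may be allowed to vanish away from $\supp\beta$, and only its support matters.
\end{itemize}

In all applications $\rho$ contains the factor $s^2$. We then conjugate \eqref{minor} so that it involves only $s\mathsf Ls$, $s\mathcal E_a$ and $s\la^b$. These remain smooth at the zeros of $s$ as long as $\sin(\pi\beta)/s$ is smooth. All norms below refer to this representation.

\subsection{The transformation}

\begin{prop}\label{gauge}
There is an absolute constant $c\ne0$ with the following property. Let $\gamma\in C^\infty(J)$ equal an integer near each endpoint. Put $\sigma=-\gamma'$, $m=\int_J\sigma$ and $U(\la)=\int_J\sigma(\mu)\log|\la-\mu|\dd\mu$. Then, for all $\ell\in\Z$,
\begin{equation}\label{gaugeid}
D_\ell(\beta,\rho,w)=c^m\exp\Big\{\int_J\sigma\,(U-\log\rho)\Big\}\,D_{\ell-m}\big(\beta-\gamma,\rho\ee^{-2U},w\ee^{2U}\big).
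\end{equation}
\end{prop}

We shall find in section \ref{S6} that $c=1/2\pi$.

\begin{proof}
Tildes refer to the transformed data. Adding an integer to $\gamma$ changes nothing, and the two sets of data play symmetric roles. So we may assume that $m\ge0$ and that $\gamma=0$ near the right endpoint.

The function $\alpha(z)=\exp\{-\int\sigma(\mu)\log(z-\mu)\dd\mu\}$ is holomorphic off $J$. It behaves as $z^{-m}$ at infinity, and $\alpha_\pm=\ee^{-U\mp i\pi\gamma}$. Multiplication by $\alpha$ is therefore an isomorphism $M:\mathcal H_\ell\to\mathcal H_{\ell-m}$. Since $T_{\beta-\gamma}(\alpha F)=\ee^{-U}T_\beta F$, we have $\mathcal B(F)=\tilde{\mathcal B}(MF)$. For $\ell\ge m$, the $L^2(J)$ blocks of $M^{\pm1}$ are
\[
M_\pm=\ee^{\mp U}\big(\cos\pi\gamma\pm\pi^{-1}\sin(\pi\gamma)\,H\big).
\]
Modulo trace class, $H$ commutes with smooth functions, and $bH^2=-\pi^2b$ whenever $b$ is smooth and vanishes near the endpoints. For such $b_1,b_2$ and smooth $a_1,a_2$,
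\begin{equation}\label{HH}
\tr[a_1+b_1H,\,a_2+b_2H]=\int_J(b_2a_1'-b_1a_2').
\end{equation}
This is a case of the Helton--Howe formula \cite{HH}. The mixed terms have smooth kernels, and $\tr[b_1H,b_2H]$ vanishes because transposition changes its sign.

\emph{The factor does not depend on $\ell$.} Let $\ell\ge m$ and extend $\rho$, $\tilde\rho$ by the identity on polynomials. By the facts just recalled, the invertible operator $Z_\ell=M\rho M^T\tilde\rho^{-1}$ differs from $I$ by a trace class operator. From $\mathcal B=M^T\tilde{\mathcal B}M$ we get $D_\ell=\det Z_\ell\cdot\tilde D_{\ell-m}$. This remains true under corresponding finite rank changes of the two forms.

Now add to $\mathcal B$ the term $t\,(\text{coefficient of }z^{\ell-1}\text{ in }F)^2$. The coefficient of $t$ in $D_\ell$ is $D_{\ell-1}$, for either sign of $\ell$, and $M$ preserves leading coefficients. By descending induction, the same factor $\det Z_\ell$ serves for all smaller indices. It thus suffices to compute $\det Z$, where $Z=Z_m$ acts on $L^2(J)$.

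\emph{Computation of the factor.} We use that $\tr(ZSZ^{-1}-S)=0$ for bounded $S$. Under a variation $\dot\rho=a\rho$, the identity $M_-M_+=I$ and \eqref{HH} give
\[
(\log\det Z)^{\displaystyle\cdot}=\tr(M_+aM_--a)=\tr[M_+,aM_-]=-\int a\sigma .
\]
Under a variation $\dot\gamma$ vanishing near the endpoints, $\dot M=SM$ with $S=\dot\gamma H-\dot U$. Hence
\[
(\log\det Z)^{\displaystyle\cdot}=\tr\big(S+\tilde\rho S^T\tilde\rho^{-1}+2\dot U\big)
=\tr\big(\dot\gamma H-\tilde\rho H\dot\gamma\tilde\rho^{-1}\big)
=\int\tilde\rho\,(\dot\gamma/\tilde\rho)'=\int\dot\sigma\,(2U-\log\rho).
\]
These are the variations of $\int\sigma(U-\log\rho)$. So \eqref{gaugeid} holds with a constant $c_m\neq0$ in place of $c^m$. Composing two transformations gives $c_{m+m'}=c_mc_{m'}$. By (a) and (b), $c_1$ does not depend on $J$.
\end{proof}

\subsection{Application to $\det[I+V]$}

Take $J=[-q,q]$. By \eqref{V}, $\det[I+V]$ is the minor $D_0$ for the data $(\nu,s^2/w,\chi_\infty w)$, except that $\omega$ is added to $\mathcal E_0$. This addition amounts to adding $\oint\omega F^2\dd z/2i\pi$, over a fixed loop around $J$, to $\mathcal B$. The proof above applies to the enlarged form, with $\omega$ transformed into $\omega\alpha^{-2}$.

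Choose integers $n_\pm$ such that $\theta_\pm=\pm(\nu(\pm q)-n_\pm)$ satisfy $|\Re\theta_\pm|\le\frac12$. Put $\theta_j=0$ for the other centers. Set
\[
r_\pm=\eps_\pm/\Lambda,\qquad \chi^\pm(\la)=\chi_{r_\pm}(\la\mp q),\qquad \beta_\pm=\chi^\pm\,(\nu-n_\pm),\qquad\beta=\beta_++\beta_- .
\]
We apply proposition \ref{gauge} with $\gamma=\nu-\beta$. Integration by parts gives
\begin{equation}\label{U}
U(\la)=\sum_\pm\pm(\nu(\la)-n_\pm)\,U_{r_\pm}(\pm\la-q)+\int_J(1-\chi^+-\chi^-)(\mu)\,\frac{\nu(\la)-\nu(\mu)}{\la-\mu}\dd\mu .
\end{equation}
Let $\mathcal N(\theta)=c^\theta G^2(1+\theta)/G^2(1-\theta)$. The functional equation and the reflection formula for $G$ give
\begin{equation}\label{N}
\mathcal N(\theta+1)=\frac{c\,\pi^2}{\sin^2\pi\theta}\,\mathcal N(\theta),\qquad
\frac{\mathcal N'}{\mathcal N}(\theta)=\log(4\pi^2c)-2\pi\theta\cot\pi\theta .
\end{equation}
We integrate $\int\sigma\log s^2$ by parts and use \eqref{N}. With $W=w\ee^{2U}$ and $\bar\ell=n_+-n_-$, we obtain
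\begin{gather}
\det[I+V]=\mathcal P\cdot D_{\bar\ell}\big(\beta,s^2/W,\chi_\infty W\big),\label{exact}\\
\mathcal P=(4\pi^2c)^{\nu(-q)-\nu(q)}\,\mathcal N(\theta_+)\,\mathcal N(\theta_-)\exp\Big\{\int_J\sigma\,(U+\log w)+2\pi\int_J\beta\nu'\cot\pi\nu\Big\}.\label{P}
\end{gather}
The minor in \eqref{exact} still includes the loop term, which is $O(x^{-\infty})$ in trace norm.

This derivation requires $s\ne0$ on $J$, which holds after adding a generic small constant to $\nu$. Both sides of \eqref{exact} are continuous in that constant, so the identity holds for every $\nu$.

\section{Two estimates}\label{S4}

The same estimates serve for the global problem and for the local ones. We consider two geometries:
\begin{itemize}
\item $J=[-q,q]$, with marked endpoints $p=\pm q$ and a cut-off $\psi\in C_c^\infty(-L,L)$;
\item $J=[-1,0]$, with the single marked endpoint $p=0$ and $\psi\in C_c^\infty(-1,1)$.
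\end{itemize}
Let $X\ge2$ and $X^{-1}\lesssim r_p\lesssim X^{-1/(k+1)}$. Put $d_p(\la)=r_p+|\la-p|$ and $d=\min_pd_p$. Let $\beta=\sum_p\chi_{r_p}(\cdot-p)(\nu-n_p)$ with $n_p\in\Z$. We call the data $(\beta,\psi s^2/W,\psi W)$ \emph{tame} if:
\begin{itemize}
\item $\nu$ is bounded in $C^\infty$, and $|\Re\nu-n_p|\le\frac34$ for $|\la-p|\le r_p$;
\item $\psi$ is bounded, and $\psi=1$ for $|\la-p|\le2r_p$;
\item $|W|\asymp\prod_pd_p^{2\vartheta_p}$ with $|\vartheta_p|\le1$, and $\partial^n\log W=O(r_p^{-n})$ for $n\ge1$ and $|\la-p|\le4r_p$.
\end{itemize}

\begin{lemma}\label{bound}
For tame data, every minor is $O(X^{C(1+\sharp)})$. This remains true after any perturbation of the operator \eqref{minor} of trace norm at most $X^{-C}$. Moreover,
\begin{equation}\label{symbol}
|\partial_\la^m\partial_\mu^n(s\mathsf Ls)|\lesssim X^Cd(\la)^{-m}d(\mu)^{-n},\qquad|\partial^m(s\mathcal E_a)|\lesssim X^Cd^{-m}.
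\end{equation}
\end{lemma}

The proof is in appendix \ref{AppA}. By Cauchy's inequalities, the $n$th differential of the determinant at the operator \eqref{minor} is $O(X^{C(1+\sharp+n)})$ with respect to the trace norm. In particular, perturbations that are $O(X^{-\infty})$ in trace norm change a minor by $O(X^{-\infty})$.

\begin{lemma}\label{loc}
Let $\psi$ and $\psi_0=\psi-\psi_1$ be two cut-offs giving tame data. Suppose that $W=\ee^{i\Phi+\Psi}$ with $\Phi$ real. Suppose also that, for some function $0<\varrho\lesssim d$ and some fixed $\delta'>0$, one has on $\supp\psi_1$
\[
\varrho|\Phi'|\gtrsim X^{\delta'},\qquad|\Phi^{(n+1)}/\Phi'|+|\Psi^{(n)}|+|\psi_1^{(n)}|\lesssim\varrho^{-n}\quad(n\ge1).
\]
Then the minors for $\psi$ and $\psi_0$ differ by $O(X^{-\infty})$.
\end{lemma}

\begin{proof}
Repeated integration by parts shows that
\begin{equation}\label{nonstat}
\int\psi_1W^{\pm1}\phi=O(X^{-\infty})\qquad\text{whenever }|\phi^{(n)}|\lesssim X^{C'}d^{-n}\text{ for all }n .
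\end{equation}
The integral may be taken over $J$ or over its complement. For $t\in\supp\psi_1\setminus J$ and $\la\in J$ we have $|t-\la|\gtrsim d(t)$. Hence the part of $\psi_1$ outside $J$ changes $\mathsf L$, the $\mathcal E_a$ and the moments of $v$ by $O(X^{-\infty})$ in $C^2$ norm. It can be dropped.

The minor now reads $\det(I+K_0+K_1)$, where $K_0=(\psi_0W^{-1}\oplus1)\mathsf M$ and $K_1=(\psi_1W^{-1}\oplus0)\mathsf M$. The entries of $\mathsf M$ satisfy \eqref{symbol}. By \eqref{nonstat}, $\tr K_1$ and $\|\mathsf MK_1\|_1$ are $O(X^{-\infty})$. So are $\|K_0K_1\|_1$ and $\|K_1^2\|_1$. The series for the logarithm then gives $\det(I+K_1)=1+O(X^{-\infty})$. The claim follows from $I+K_0+K_1=(I+K_0)(I+K_1)-K_0K_1$ and lemma \ref{bound}.
\end{proof}

\section{The local determinants}\label{S5}

\subsection{The function $\tau$}

Let $\theta\notin\Z$, $s=\sin(\pi\theta)/\pi$ and $0<r\le R/4$. On $J=[-R,0]$ consider the model data
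\begin{equation}\label{model}
\big(\theta\chi_r,\ \chi_Rs^2/W,\ \chi_RW\big),\qquad W=\exp(i\vp+2\theta U_r).
\end{equation}
Denote their minors $D_\ell$ by $D_\ell^{\theta,R}$. We define
\begin{equation}\label{taudef}
\mathfrak p(\theta)=\mathcal N(\theta)\exp\Big\{\theta\int_{-r}^0\chi_r'\,(i\vp+\theta U_r)\Big\},\qquad
\tau_R(\theta)=\mathfrak p(\theta)D_0^{\theta,R},\qquad\tau(\theta;\vp)=\lim_{R\to\infty}\tau_R(\theta).
\end{equation}
By (c), proposition \ref{gauge} applies to these data. The choice $\gamma=\theta(\chi_r-\chi_{r'})$ shows that $\tau_R$ does not depend on $r$. The choice $\gamma=-\ell\chi_r$, together with \eqref{N}, gives
\begin{equation}\label{shift}
\tau_R(\theta+\ell)=\mathfrak p(\theta)\,D_\ell^{\theta,R},\qquad\ell\in\Z .
\end{equation}
The right side is holomorphic for $|\Re\theta|<1$, including at $\theta=0$. Hence $\tau_R$ is entire. Properties (a) and (b) give $\tau_R(\theta;\vp(a\,\cdot))=a^{-\theta^2}\tau_{aR}(\theta;\vp)$.

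To prove that the limit exists, we may therefore assume that $\vp$ has its critical points in the unit disk and leading coefficient of modulus $\asymp\Lambda\ge1$. Take $r=1/\Lambda$, $R\ge4$ and $|\Re\theta|\le\frac34$. In the variable $\zeta/2R$, and after dividing $W$ by $R^{2\theta}$, the data are tame with $X=\Lambda R$. Moreover $R|\vp'|\gtrsim X$ for $R/2\le|\zeta|\le2R$. By lemma \ref{loc}, changing $R$ to any $R'\in[R,2R]$ changes each minor by $O((\Lambda R)^{-\infty})$.

So the limit in \eqref{taudef} exists locally uniformly. The function $\tau$ is entire, has the stated scaling, and satisfies \eqref{shift} with $R=\infty$.

As $\theta\to0$, we have on $J$ the limits $s\mathsf Ls\to0$, $s\mathcal E_a\to\chi_rW\zeta^a$ and $v\to\chi_r^2W$. For $n\ge0$, taking the Schur complement in \eqref{minor} gives $D_n^{0,R}=\det[\int_0^\infty\chi_R\,\ee^{i\vp}\zeta^{a+b}]$. With \eqref{shift}, this proves proposition \ref{Ptau} except for the second formula in \eqref{tauval}.

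\subsection{Expansion of the minors of a cluster}

Let $D^{(j)}$ denote the minors of the data $(\beta_j,\psi_js^2/W,\psi_jW)$, formed with powers of $\la-z_j$. Here $W$ is as in \eqref{exact}, $\psi_j=\chi_{R\eps_j}(\cdot-z_j)$, and $\beta_j=0$ for $j\ne\pm$.

If $|z_j|>q$, these minors vanish unless $B=B'=\emptyset$, and are then determinants of moments of $\psi_jW$. If $|z_j|<q$, they vanish unless $A=A'=\emptyset$, and are then determinants of moments of $\psi_js^2/W$. Put
\[
y_j=w(z_j)\,\ee^{2Y(z_j)}\prod_\pm\max(\eps_\pm,|z_j\mp q|)^{2\theta_\pm}.
\]
Let $\mathfrak p_\pm$ be $\mathfrak p(\theta_\pm)$ for $r=1/\Lambda$ and $\vp=\vp_\pm(\pm\,\cdot)$, and let $\mathfrak p_j=1$ otherwise.

\begin{lemma}\label{locexp}
Let $\kappa$ be small enough, independently of $\delta$, and let $R=\eta^{-\kappa}$. Then, for every $N$,
\[
D^{(j)}(A,B|A',B')=y_j^\ell\,\eps_j^{\|A\|+\|B\|+\|A'\|+\|B'\|}\Big\{\sum_{n<N}m_n+O\big(x^{C'}\eta^{N/2}\big)\Big\},
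\]
with $C'$ independent of $N$. Each $m_n$ is a polynomial of degree $n$ of the kind described in theorem \ref{T}, and $m_n=O(\Lambda^{C(1+\sharp+n)}\hat\eta^n)$. For the minor $D^{(j)}_\ell$, with $\ell$ of the allowed sign if $j\ne\pm$, one has $m_0=\tau_j(\theta_j+\ell)/\mathfrak p_j$.
\end{lemma}

\begin{proof}
Put $\la=z_j+\eps_j\zeta$. We express $W/y_j$ by means of \eqref{U} and of
\[
xu(\la)-xu(z_j)=\int_0^\zeta\vp_j'(\xi)\,\frac{h_j(z_j+\eps_j\xi)}{h_j(z_j)}\dd\xi .
\]
For $j=\pm$ we also write $U_{r_\pm}(\pm\eps_\pm\zeta)=\log\eps_\pm+U_{1/\Lambda}(\pm\zeta)$. In these expressions and in $\nu(z_j+\eps_j\zeta)$, replace every $\eps_i$ and $r_\pm$ by $t\eps_i$ and $tr_\pm$. Keep $\vp_j$, $\Lambda$, $y_j$ and $\log\eps_\pm$ unchanged.

This gives data that depend smoothly on $t\ge0$. Let $m(t,R)$ be their minor with the cut-off $\chi_R$, for any $R\ge4$. By (a) and (b), the braces in the lemma equal $m(1,\eta^{-\kappa})$. We also have
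\begin{equation}\label{Y}
Y(\la)=\sum_\pm\pm(\nu(\la)-\nu(\pm q))\log|\la\mp q|+\int_{-q}^q\frac{\nu(\la)-\nu(\mu)}{\la-\mu}\dd\mu .
\end{equation}
Comparing with \eqref{U} shows that the data at $t=0$ are the model \eqref{model} if $j=+$, and its reflection if $j=-$. For the other centers, the weight at $t=0$ is $\ee^{i\vp_j}$.

Let $X=\Lambda R$ and $t_X=X^{-k-2}/\hat\eta$. The other centers and the zeros of $h_j$ are at distance at least $\eps_j/\eta$ from $z_j$. Also $\eps_j\gtrsim1/x$ by (iii). Hence, for $t\le t_X$ and $|\zeta|\le2R$, the change of $\log W$ between $0$ and $t$ is bounded. It stays bounded after applying $t_X^n(\Lambda^{-1}+|\zeta|)^{n'}\partial_t^n\partial_\zeta^{n'}$.

For $j=\pm$ the rescaled data are therefore tame, uniformly in $t\le t_X$. The $n$th $t$-derivative of the operator has trace norm $O(X^Ct_X^{-n})$. Lemmas \ref{bound} and \ref{loc} give, for $R\le R'\le2R$,
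\begin{equation}\label{mt}
|\partial_t^nm(t,R)|\lesssim R^{C'}X^{C(1+\sharp+n)}\hat\eta^n,\qquad m(t,R')-m(t,R)=O(X^{-\infty}),
\end{equation}
where $C'$ depends only on the index sets. For $j\ne\pm$ the same bounds follow directly from the description by moments and from \eqref{nonstat}.

Interpolating between the two bounds \eqref{mt} on $[0,t_X]$ shows that $\partial_t^n(m(t,R')-m(t,R))=O(X^{-\infty}\hat\eta^n)$. Summing over dyadic values of $R$, we find that
\[
m_n=\lim_{R\to\infty}\partial_t^nm(0,R)/n!
\]
exists, with rate of convergence $O(X^{-\infty})$. The case $R=4$ of \eqref{mt} gives the bound on $m_n$.

For finite $R$, $\partial_t^nm(0,R)$ is a polynomial of the stated kind, because $\log\eps_\pm$ only occurs multiplied by $\nu-\nu(\pm q)$. The estimates remain valid when the $\eps_i$ and $\log\eps_\pm$ are replaced by independent variables of smaller modulus. So these polynomials converge coefficientwise.

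Finally, for $R=\eta^{-\kappa}$ we have $X\le\eta^{-2\kappa}$. If $\kappa$ is small, then $t_X\ge1$ and $X^C\hat\eta\le\eta^{1/2}$ for large $x$. Taylor's formula at $t=0$ gives the expansion. The value of $m_0$ follows from \eqref{shift} for $j=\pm$, and from the description by moments otherwise.
\end{proof}

\section{Asymptotic expansion of the Fredholm determinant}\label{S6}

We now prove theorem \ref{T}. The existence of clusterings is shown in appendix \ref{AppB}.

\subsection{Localization}

Condition (iii) gives $x^{-1}\lesssim r_\pm\lesssim x^{-1/(k+1)}$. It also gives $x|u^{(n)}|\lesssim\Lambda\eps_\pm^{-n}\le r_\pm^{-n}$ within $4r_\pm$ of $\pm q$. Together with \eqref{U}, this shows that the data in \eqref{exact} are tame, with $X=x$ and $\vartheta_{\pm q}=\Re\theta_\pm$. In particular the loop term can be dropped.

Let $R=\eta^{-\kappa}$, $\psi_0=\sum_j\psi_j$ and $\varrho(\la)=\min_j|\la-z_j|$. On the support of $\chi_\infty-\psi_0$, condition (ii) gives $|\la-\la_m|\ge\varrho/2$ for all $m$. If $z_j$ is the nearest center, it follows that $\varrho+|z_j-\la_m|\le5|\la-\la_m|$. Therefore
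\[
x\varrho|u'|\gtrsim\Omega(z_j,\varrho)\ge\frac\varrho{\eps_j}\,\Omega(z_j,\eps_j)\gtrsim R\ge x^{\kappa\delta}.
\]
Lemma \ref{loc} applies with $\Phi=xu$ and $\Psi=g+2U$. Up to $O(x^{-\infty})$, the minor in \eqref{exact} thus equals $D_{\bar\ell}(\beta,\psi_0s^2/W,\psi_0W)$.

\subsection{Expansion over charges}

By \eqref{B}, the localized form is the sum of the forms of the clusters. Write $f=\sum_jf_j$ accordingly. Near $z_j$,
\[
\mathcal Cf+P=\mathcal Cf_j+\sum_{a\ge0}p_{ja}(z-z_j)^a,\qquad
p_{ja}=\sum_{i,b}\Gamma_{ja,ib}\int f_i(\mu)(\mu-z_i)^b\dd\mu+\frac{P^{(a)}(z_j)}{a!}.
\]
Here $\Gamma_{ja,ib}$ is the coefficient of $(z-z_j)^a(\mu-z_i)^b$ in $1/(z-\mu)$ if $i\ne j$, and is zero if $i=j$.

We have $|\Gamma_{ja,ib}|\le2^{a+b}|z_i-z_j|^{-a-b-1}$. In cluster $j$, the borders and the moments of total degree $a$ are $O(x^C(a+1)(R\eps_j)^a)$, uniformly in $a$. So restricting to $a,b<N$ changes the operator by $O(x^C(R\eta)^N)$ in trace norm. By lemma \ref{bound}, the error in $D_{\bar\ell}$ is smaller than any prescribed power of $1/x$ once $N$ is large.

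If $\bar\ell>0$, append to $\Gamma$ the columns of Taylor coefficients of $1,\dots,z^{\bar\ell-1}$ at the centers. If $\bar\ell<0$, append the rows of Taylor coefficients of $1,\dots,\mu^{|\bar\ell|-1}$. For $A=(A_j)$ and $B=(B_j)$, let $\Gamma_{A,B}$ be the submatrix with the rows $ja$, $a\in A_j$, the columns $jb$, $b\in B_j$, and all appended lines. We claim that the truncated determinant equals
\begin{equation}\label{CB}
\sum\pm\det\Gamma_{A,B}\,\det\Gamma_{A',B'}\prod_jD^{(j)}(A_j,B_j|A_j',B_j').
\end{equation}
The sum runs over subsets of $\{0,\dots,N-1\}$ with $|A_j|-|B_j|=|A_j'|-|B_j'|=\ell_j$ and $\sum_j\ell_j=\bar\ell$. The sign is $+$ when $(A,B)=(A',B')$.

To see this, regard the trace class operators and the bordering rows and columns as independent data. By continuity, we may replace each local $L^2$ space by a finite-dimensional one and assume that the moment rows, and the moment columns, are linearly independent. Changes of basis on the left and on the right multiply both sides by the same factor. So we may take these rows and columns to be coordinate vectors.

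For $\bar\ell\ge0$ the global matrix is then $\mathcal R^T(\bigoplus_j\mathcal B_j)\mathcal R$. Here $\mathcal B_j$ is the matrix of cluster $j$ in the coordinates $(f_j,p_j)$, and $\mathcal R(f,P)=(f_j,p_j)_j$. Apply the Cauchy--Binet formula twice. A maximal minor of $\mathcal R$ omits the moments in $B$ and keeps the coefficients in $A$, so it equals $\pm\det\Gamma_{A,B}$. Bordering by coordinate vectors, as in \eqref{minor}, deletes the corresponding rows and columns of $\mathcal B_j$. This proves \eqref{CB}. For $\bar\ell<0$, add $t\sum_{b<|\bar\ell|}(\int f\mu^b)^2$ to the form, argue in the same way, and take the coefficient of $t^{|\bar\ell|}$.

Next write $\|A_j\|+\|B_j\|=\ell_j^2/2+\varkappa_j$. Then $\varkappa_j$ is an integer and $\varkappa_j\ge|A_j||B_j|$. It vanishes exactly for the index sets that define $D_{\ell_j}$. We claim that
\begin{equation}\label{Cauchy}
\det\Gamma_{A,B}=\gamma_{A,B}\prod_{i<j}(z_i-z_j)^{\ell_i\ell_j},\qquad\gamma_{A,B}\prod_j\eps_j^{\varkappa_j}=O\big(\eta^{\sum_j\varkappa_j}\big),
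\end{equation}
and that $\gamma_{A,B}=\pm1$ if all the $\varkappa_j$ vanish.

Attach a variable $\xi$ near $z_j$ to each row $ja$, and a variable $\mu$ near $z_j$ to each column $jb$. The matrix $1/(\xi-\mu)$, with the appended powers, has determinant $\pm\Delta(\xi)\Delta(\mu)/\prod(\xi-\mu)$, where $\Delta$ is the Vandermonde product. Expand it in the region where $|\mu-z_j|<|\xi-z_j|$ within each cluster. Entries inside one cluster contain only negative powers of $\xi-z_j$. Hence $\det\Gamma_{A,B}$ is the coefficient of $\prod(\xi-z_j)^a\prod(\mu-z_j)^b$.

In the product formula, the factors internal to cluster $j$ are homogeneous of degree $(\ell_j^2-|A_j|-|B_j|)/2$. The other factors give $\prod_{i<j}(z_i-z_j)^{\ell_i\ell_j}$ times a power series, with constant term $\pm1$, in the local variables divided by the differences $z_i-z_j$. This series must supply the degree $\varkappa_j$ in the variables of cluster $j$. Together with (i), this proves \eqref{Cauchy}.

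\subsection{Assembling the expansion}

In \eqref{P}, write $\sigma=-\nu'+\beta_+'+\beta_-'$. Rescale the integrals over $\supp\beta_\pm$ by $\eps_\pm$, use \eqref{Y}, and introduce $t$ as in lemma \ref{locexp}. Since $\int\beta_\pm'=\theta_\pm$, Taylor's formula gives
\begin{equation}\label{Pexp}
\mathcal P\simeq(2\pi c)^{\nu(-q)-\nu(q)}\,\mathcal W_\theta\prod_\pm\mathfrak p_\pm\eps_\pm^{\theta_\pm^2}\,\Big\{1+\sum_{n\ge1}\mathcal P_n\Big\}.
\end{equation}
Here $\mathcal W_\theta$ is \eqref{W} evaluated at $Q=\theta$. The $\mathcal P_n$ are polynomials of the same kind as before. Both $\mathcal P_n$ and the remainder of order $n$ are $O((\Lambda\hat\eta)^n)$. In particular $|\mathcal P|\lesssim x^C|\ee^{ix\int u'\nu}|$.

Insert lemma \ref{locexp} and \eqref{Cauchy} into \eqref{CB}, multiply by \eqref{Pexp}, and put $Q_j=\theta_j+\ell_j$. The non-zero terms have $Q\in\mathscr Q$, and
\[
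\mathcal W_\theta\prod_j\eps_j^{\theta_j^2+\ell_j^2}y_j^{\ell_j}\prod_{i<j}(z_i-z_j)^{2\ell_i\ell_j}=\mathcal W_Q\prod_j\eps_j^{Q_j^2}.
\]
Define the degree $n$ of a contribution as $\sum_j(\varkappa_j+\varkappa_j')$ plus its Taylor orders. For given $Q$ and $n$ there are finitely many contributions, and all are present once $N$ is large. Those of degree $0$ give $\prod_j\tau_j(Q_j)$. Those of degree $n\ge1$ define $\mathcal A_{Q,n}$. In cluster $j$ we have $\sharp\le2(|\ell_j|+\varkappa_j+\varkappa_j')$, which yields \eqref{Abound}.

It remains to justify the truncation. Multiply each row $ja$ of $\Gamma$ by $\eps_j^{a+1/2}$ and each column $jb$ by $\eps_j^{b+1/2}$. Bounding the entries by means of (i), and using \eqref{Cauchy} with all $\varkappa_j=0$, we get
\[
\prod_j\eps_j^{\ell_j^2}\prod_{i<j}|z_i-z_j|^{2\ell_i\ell_j}=O\big(\eta^{|\ell|^2}\big),\qquad|\ell|^2=\sum_j\ell_j^2 .
\]
Also $|y_j|^{\pm1}\lesssim x^C$. So, for $\kappa$ small, each contribution with charges $\ell$ and degree $n$ is
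\[
\ee^{ix\int u'\nu}\;O\big(x^{C(1+|\ell|)}\eta^{|\ell|^2+n/2}\big).
\]
Since $\eta\le x^{-\delta}$, this is $\ee^{ix\int u'\nu}O(x^{-M})$ for all but finitely many pairs $(\ell,n)$. We have proved \eqref{main} up to the overall factor $(2\pi c)^{\nu(-q)-\nu(q)}$.

\subsection{The constants}

Take $q=\frac12$, $g=0$ and $u=\la-\la^2/4$. Let $\nu$ be affine, with $\nu_\pm=\nu(\pm q)\in(0,\frac1{10})$. For these data, \cite[Theorem 2.1]{K} states that
\begin{equation}\label{Koz}
\det[I+V]=\ee^{ix\int u'\nu}\,\ee^{(\nu_+-\nu_-)^2/2}\,(2\pi)^{\nu_--\nu_+}\,
\frac{G^2(1+\nu_+)\,G^2(1-\nu_-)}{[-ixu'(q)]^{\nu_+^2}\,[ixu'(-q)]^{\nu_-^2}}\,(1+o(1)).
\end{equation}
In our expansion the dominant charge is $(Q_+,Q_-,Q_0)=(\nu_+,-\nu_-,0)$. Its weight $\mathcal W_Q$ is the product of the first three factors in \eqref{Koz}. Comparing, we find
\[
(2\pi c)^{\nu_--\nu_+}\,\tau(\nu_+;\zeta)\,\tau(-\nu_-;-\zeta)=G^2(1+\nu_+)\,G^2(1-\nu_-)\,\ee^{i\pi(\nu_+^2-\nu_-^2)/2}.
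\]
Both sides are entire in $\nu_\pm$. The first formula in \eqref{tauval} gives $\tau(0;\vp)=1$ and $\tau(1;\zeta)=i$. The choice $(\nu_+,\nu_-)=(1,0)$ thus yields $c=1/2\pi$. The choices $\nu_-=0$ and $\nu_+=0$, with the scaling law, then give the second formula in \eqref{tauval}. This completes the proofs of theorem \ref{T} and proposition \ref{Ptau}.

Corollary \ref{Cor} follows from \eqref{fixed} and from the Gaussian evaluation $Z_n(a\zeta^2/2)=(2\pi)^{n/2}G(1+n)(-ia)^{-n^2/2}$. Odd powers of $\eps_0$ drop out of the corrections, because they always multiply an odd moment of the even weight $\ee^{\pm i\vp_0}$. \qed

\section{Conclusion}

We have expanded the determinant of the time-dependent generalized sine kernel to all orders, for every smooth shift function and uniformly in the saddle-points. The leading amplitude of each harmonic is a Coulomb factor times one local factor per cluster.

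Some questions remain. The series \eqref{main} is asymptotic, and we make no claim about its convergence. The corrections $\mathcal A_{Q,n}$ are given by the procedure of sections \ref{S5} and \ref{S6}, but not in closed form. For quadratic $\vp$, the results of \cite{PKL,MXZ1} suggest that $\tau(Q;\vp)$ is a Painlev\'e IV tau function for all complex $Q$. We have neither used nor proved this.

\appendix

\section{Proof of lemma \ref{bound}}\label{AppA}

For each $p$ choose $\kappa_p\in\{0,\frac14\}$ such that both $\vartheta_p\pm\kappa_p$ are at distance at least $\frac18$ from $\frac12+\Z$. Conjugate $\psi W^{-1}s\mathsf Ls$ by $\prod_pd_p^{\vartheta_p-\kappa_p}$. We show that the result has the form $S+T$, where $\|S\|_1=O(\log X)$ and $T$ has bounded rank and norm $O(X^C)$.

This is enough. The borders add at most $2\sharp$ to the rank of $T$. Weyl's inequalities give
\[
|\det(I+S+T)|\le(1+\|S+T\|)^{\operatorname{rank}T}\ee^{\|S\|_1}.
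\]
Finally, the conjugation changes trace norms by a factor $O(X^C)$ at most.

Split $v=v_{\rm out}+\sum_pv\,\chi_{2r_p}(\cdot-p)$, and assign to each $p$ the part of $\tilde v$ near $p$. This splits $\mathcal E_0$ as $\mathcal E^{\rm out}+\sum_p\mathcal E^p$, and $\mathsf L$ as $\mathsf L^{\rm out}+\sum_p\mathsf L^p$.

\emph{The outer part.} The function $v_{\rm out}$ is supported off $J$, at distance at least $r_p$ from $p$, and
\[
\mathsf L^{\rm out}(\la,\mu)=\int\frac{v_{\rm out}(t)\dd t}{(t-\la)(t-\mu)}.
\]
Up to bounded multiplications, the conjugated operator is $K_+K_-^T$, where
\[
K_\pm(\la,t)=\frac1{t-\la}\prod_p\Big(\frac{d_p(t)}{d_p(\la)}\Big)^{\vartheta_p\pm\kappa_p},\qquad\la\in J,\quad t\in\supp v_{\rm out}.
\]
Let $m_p$ be the integer nearest to $\vartheta_p\pm\kappa_p$, and put $\phi(z)=\prod_p(z-p+ir_p)^{m_p}$. Write
\[
\frac1{t-\la}=\frac{\phi(t)-\phi(\la)}{\phi(t)(t-\la)}+\frac{\phi(\la)}{\phi(t)}\,\frac1{t-\la}.
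\]
The first term has bounded rank. The second replaces the exponents in $K_\pm$ by numbers $\vartheta_p'$ with $|\vartheta_p'|\le\frac38$. Its squared Hilbert--Schmidt norm is at most a constant times
\[
1+\sum_p\int_{r_p}^1\!\int_{r_p}^1\Big(\frac ab\Big)^{2\vartheta_p'}\frac{\dd a\dd b}{(a+b)^2}=O(\log X).
\]
So $K_+K_-^T$ has the required form.

\emph{The part at $p$.} Write $r=r_p$. The function $\mathcal E^p$ is holomorphic for $|z-p|>2r$ and vanishes at infinity. On the near zone $|\la-p|\le4r$, the function $s\mathcal E^p/W(p)$ is bounded in $C^\infty$ in the variable $(\la-p)/r$. Since
\[
s\mathsf L^ps=\frac{(s\mathcal E^p)(\la)\,s(\mu)-s(\la)\,(s\mathcal E^p)(\mu)}{\la-\mu},
\]
the block with both variables in the near zone has trace norm $O(1)$.

In the other blocks, expand $\mathsf L^p$ in each far variable by Cauchy's formula on $|z-p|=3r$. This gives a series of rank one operators, built from the functions $(3r)^m(\cdot-p)^{-m-1}$, $m\ge0$. After the factors $s$ are included, the coefficients are $O(|W(p)|)$ for one far variable and $O(r|W(p)|)$ for two.

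Because $X^{-1}\lesssim r_p\lesssim X^{-1/(k+1)}$ at every marked endpoint, the weights multiplying $s\mathsf L^ps$ are
\[
O\big(|W(p)|^{-1}(d_p(\la)d_p(\mu)/r^2)^C\big).
\]
For $m\ge C$, the function $(3r)^m(\cdot-p)^{-m-1}(d_p/r)^C$ has $L^2$ norm $O(r^{-1/2}(3/4)^m)$ on the far zone. Hence the terms whose indices are all at least $C$ have total trace norm $O(1)$. The remaining terms form an operator of bounded rank and norm $O(X^C)$.

The estimates \eqref{symbol} follow by differentiating the same representations. For the borders, note that $\mathcal E_a-\la^a\mathcal E_0$ is a polynomial with coefficients $O(X^C)$. \qed

\section{Existence of clusterings}\label{AppB}

Let $S=\{\pm q,\Re\la_1,\dots,\Re\la_k\}$. Consider the numbers $\Omega(z,|z-z'|)$ with $z\in S$ and $z'\in S\cup\{\la_1,\dots,\la_k\}$. There are at most $n=(k+2)(2k+2)$ of them. Put $b=1+(k+1)/\kappa$. One of the $n+1$ disjoint intervals $(x^{b^{-i-1}},x^{b^{-i}})$, $0\le i\le n$, contains none of these numbers. Call it $(\Lambda,\Lambda^b)$ and set $\eta=\Lambda^{-1/\kappa}$. Then $\eta\le x^{-\delta}$ with $\delta=b^{-n-1}/\kappa$.

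For $z\in S$, define $\eps_z$ by $\Omega(z,\eps_z)=\Lambda$. For $t\ge1$ we have $t\le\Omega(z,t\eps)/\Omega(z,\eps)\le t^{k+1}$. Hence
\[
\Omega(z,\eps_z/\eta)\le\Lambda^b\le x\le\Omega(z,1).
\]
It follows that $\eps_z\le\eta$, and that no distance $|z-z'|$ lies in $(\eps_z,\eps_z/\eta)$.

If $z,z'\in S$ and $|z-z'|\le\eps_z$, then $\Omega(z',\eps_z)\asymp\Lambda$, so $\eps_{z'}\asymp\eps_z$. By the gap just found, the relation $|z-z'|\le\eps_z$ is therefore an equivalence relation on $S$ for large $x$. The points $q$ and $-q$ lie in different classes. Choosing one center in each class, with $\pm q$ among them, gives an $(\eta,\Lambda)$-clustering. \qed

\begin{thebibliography}{99}
\small
\bibitem{CZ} V.~V.~Cheianov and M.~B.~Zvonarev, \emph{Zero temperature correlation functions for the impenetrable fermion gas}, J. Phys. A \textbf{37} (2004), 2261.
\bibitem{DIK} P.~Deift, A.~Its and I.~Krasovsky, \emph{Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher--Hartwig singularities}, Ann. of Math. \textbf{174} (2011), 1243.
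\bibitem{DZ} P.~Deift and X.~Zhou, \emph{A steepest descent method for oscillatory Riemann--Hilbert problems}, Ann. of Math. \textbf{137} (1993), 295.
\bibitem{EA} \emph{Exact asymptotics of a generalised sine kernel with a saddle point: applications to the impenetrable electron and Bose gases}, arXiv:2612.26354.
\bibitem{Gam} O.~Gamayun, \emph{Finite temperature Fredholm determinants for dynamical correlation functions}, arXiv:2610.18750.
\bibitem{GIZ} O.~Gamayun, N.~Iorgov and Yu.~Zhuravlev, \emph{Effective free-fermionic form factors and the XY spin chain}, arXiv:2012.02079.
\bibitem{GL} P.~Gavrylenko and O.~Lisovyy, \emph{Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions}, Comm. Math. Phys. \textbf{363} (2018), 1.
\bibitem{GKM} F.~G\"ohmann, K.~K.~Kozlowski and M.~D.~Minin, \emph{Asymptotic analysis of a Fredholm determinant occurring in the description of the dynamical correlation functions of the Lieb--Liniger Bose gas}, arXiv:2608.16727.
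\bibitem{HH} J.~W.~Helton and R.~E.~Howe, \emph{Integral operators: commutators, traces, index and homology}, Lecture Notes in Math. \textbf{345}, Springer, 1973, 141.
\bibitem{IIKS} A.~R.~Its, A.~G.~Izergin, V.~E.~Korepin and N.~A.~Slavnov, \emph{Differential equations for quantum correlation functions}, Int. J. Mod. Phys. B \textbf{4} (1990), 1003.
\bibitem{GSK} N.~Kitanine, K.~K.~Kozlowski, J.~M.~Maillet, N.~A.~Slavnov and V.~Terras, \emph{Riemann--Hilbert approach to a generalized sine kernel and applications}, Comm. Math. Phys. \textbf{291} (2009), 691.
\bibitem{FF} N.~Kitanine, K.~K.~Kozlowski, J.~M.~Maillet, N.~A.~Slavnov and V.~Terras, \emph{Form factor approach to dynamical correlation functions in critical models}, J. Stat. Mech. (2012), P09001.
\bibitem{KS} V.~E.~Korepin and N.~A.~Slavnov, \emph{The time dependent correlation function of an impenetrable Bose gas as a Fredholm minor I}, Comm. Math. Phys. \textbf{129} (1990), 103.
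\bibitem{K} K.~K.~Kozlowski, \emph{Riemann--Hilbert approach to the time-dependent generalized sine kernel}, Adv. Theor. Math. Phys. \textbf{15} (2011), 1655; arXiv:1011.5897.
\bibitem{MXZ1} Z.-X.~Meng, S.-X.~Xu and Y.-Q.~Zhao, \emph{Large time and distance asymptotics of the one-dimensional impenetrable Bose gas and Painlev\'e IV transition}, arXiv:2505.16780.
\bibitem{MXZ2} Z.-X.~Meng, S.-X.~Xu and Y.-Q.~Zhao, \emph{Space-time asymptotics of a time-dependent sine-kernel determinant and Painlev\'e IV transitions}, arXiv:2612.19601.
\bibitem{PKL} T.~Price, D.~L.~Kovrizhin and A.~Lamacraft, \emph{Nonlinear Luttinger liquid: exact result for the Green function in terms of the fourth Painlev\'e transcendent}, arXiv:1606.08702.
\end{thebibliography}

\end{document}
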